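# A short proof that diffusivity can be inferred from killed diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nickl and Seizilles showed that the diffusivity of a reflected diffusion can be recovered at an algebraic rate, by a Bayesian method, from a histogram of the positions at which independent particles are killed. We give a short proof. For each candidate diffusivity, an integration by parts produces one function whose mean under the killing distribution separates the candidate from the truth. A single Hilbert norm of the bin counts tests all these functions at once. The maximum principle replaces the spectral theory of the original argument. The proof works in every dimension and gives a faster rate.

## 1. Introduction

### 1.1. Motivation

Molecules in a cell nucleus diffuse until they bind, and it is easier to record where they bind than to follow their paths. Nickl and Seizilles [13] modelled binding as the killing of a Markov process. They proved that the killing positions alone determine the diffusivity, and that a Gaussian process prior recovers it at an algebraic rate.

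Their proof uses an infinitesimal analysis of the killing time, a spectral scale of Sobolev spaces and higher regularity of the forward solution. It also needs a covering argument for Poisson counts, the Gaussian correlation inequality and a transport lemma from [12]. The proof below needs none of these, and uses no result of [13].

### 1.2. Observation model and main results

Let $\Omega\subset\mathbb R^d$ be a bounded convex domain with smooth boundary and inward normal $\nu$. Let $D>0$ have a Lipschitz gradient on $\overline\Omega$. A molecule follows the reflected diffusion [16]
$$
dX_t=\nabla D(X_t)\,dt+\sqrt{2D(X_t)}\,dV_t+\nu(X_t)\,dL_t,\qquad X_0\sim\phi ,
$$
where $V$ is a Brownian motion and $L$ is the boundary local time. Given a potential $q\ge0$ and an independent standard exponential variable $U$, the molecule binds at time
$$
S=\inf\{t:Q_t>U\},\qquad Q_t=\int_0^tq(X_s)\,ds .
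$$
Write $\mathcal L_Dv=\nabla\cdot(D\nabla v)-qv$. Define $u_D$ and $\lambda_D$ by
$$
-\mathcal L_Du_D=\phi\ \text{ in }\Omega,\qquad \partial_\nu u_D=0\ \text{ on }\partial\Omega,\qquad \lambda_D=qu_D. \tag{1}
$$

**Theorem 1.1.** *Let $q\ge0$ be Hölder continuous and not identically zero, and let $\phi\in L^2$. Then $S<\infty$ almost surely and $X_S$ has density $\lambda_D$. The binding positions of a $\mathrm{Poisson}(n)$ number of independent molecules form a Poisson process with intensity $n\lambda_D$.*

The functions $q$ and $\phi$ are known. We observe the numbers of binding positions in finitely many bins, which partition an open set $\mathcal O$ with $\overline{\mathcal O}\subset\Omega$. The main result is the following.

**Theorem 1.2.** *Let $D_0\in H^\alpha(\Omega)$, $\alpha>2+d$, be positive and equal to a known constant outside $\mathcal O$. Suppose that $q$ and $\phi$ satisfy Condition 4.1, that $q$ is small in the sense of (8), and that the bins have diameter $O(n^{-1/(2+d)})$. Then there is an estimator $\hat D_n$, obtained from the posterior mean of a Gaussian process prior, such that*
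$$
\|\hat D_n-D_0\|_{L^2}=O_{P_0}(n^{-\beta})\qquad\text{for every}\quad \beta<\beta_*:=\frac{\alpha}{2\alpha+d}\cdot\frac{2\alpha-d}{2\alpha+4}.
$$

Theorem 4.2 gives the full statement, including contraction of the posterior. These results correspond to Theorems 1.2 and 4.6 of [13]. Our conditions on $q$ and $\phi$ are weaker, and $\beta_*$ exceeds the exponent obtained there (Remark 4.4). We state explicitly that prior draws agree with $D_0$ outside the binned region. The proof in [13] uses this tacitly, and it cannot be omitted (Remark 4.5).

The key identity, (10) below, adapts a test function of Bonito, Cohen, DeVore, Petrova and Welper [1, Theorem 2.2]. Huo, Jin and Zhou [9] recently applied that test function perturbatively to a subdiffusion problem. Here we give it a free weight and move all derivatives off the unknown solution. Only linear functionals of $\lambda_D$ then have to be controlled, which makes the statistical argument elementary.

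### 1.3. Notation and standard facts

Function spaces and integrals are over $\Omega$ unless indicated. Constants implicit in $\lesssim$ do not depend on $n$ or on the bins.

For $t>d/2$, the space $H^t$ is an algebra and embeds in $C(\overline\Omega)$. Composition with a smooth function maps its bounded sets to bounded sets [14]. Two further facts follow from Fourier series after extension to a torus. First,
$$
\|h\|_{H^t}\lesssim\|h\|_{L^2}^{1-t/a}\|h\|_{H^a}^{t/a},\qquad 0\le t\le a. \tag{2}
$$
Second, for $0\le t<\alpha$,
$$
\text{the $j$th singular value of }H^\alpha\hookrightarrow H^t\text{ is }O(j^{-(\alpha-t)/d}). \tag{3}
$$

All elliptic equations carry homogeneous Neumann conditions and are understood weakly. If $0\le q\not\equiv0$ is bounded, then $-\mathcal L_Dy=F$ has a unique solution in $H^1$ for each $F\in L^2$. This solution lies in $C^2(\overline\Omega)$ when $\nabla D$, $q$ and $F$ are Hölder continuous [3, Section 6.7].

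For $F\in L^\infty$ with $\int F=0$, the equation $-\nabla\cdot(D\nabla y)=F$ has a solution, unique up to constants. By the $W^{2,p}$ estimate [7, Chapter 2], it lies in $C^1(\overline\Omega)$ and satisfies
$$
\|\nabla y\|_\infty\le C\|F\|_\infty, \tag{4}
$$
where $C$ depends only on $\Omega$ and on bounds for $\|D\|_{C^1}$ and $\|1/D\|_\infty$.

## 2. Posterior contraction for Poisson counts

We follow the usual scheme of tests and prior mass [2]. As in [4, 13], the test comes from an estimator. We measure its error in a dual Sobolev norm, which is a kernel distance in the sense of [6], so that the number of bins plays no role. The negative moment bound for the evidence goes back to Shen and Wasserman [15].

### 2.1. Measurement setup and two inequalities

Let $\Theta$ be a separable Hilbert space with norm $\|\cdot\|$. Let $(\lambda_W:W\in\Theta)$ be a measurable family of strictly positive probability densities on $\Omega$. Let $B_1,\dots,B_K$ partition $\mathcal O$ into sets of positive volume. Under $P_W$ we observe independent variables
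$$
Y_i\sim\mathrm{Poisson}(n\Lambda_{W,i}),\qquad \Lambda_{W,i}=\int_{B_i}\lambda_W,
$$
with joint probability function $p_W$. The subscript $0$ refers to the true parameter $W_0$. A prior $\Pi=\Pi_n$ gives the posterior
$$
d\Pi(W\mid Y)=Z^{-1}\frac{p_W}{p_0}(Y)\,d\Pi(W),\qquad Z=\int\frac{p_W}{p_0}(Y)\,d\Pi(W).
$$

Fix $\varepsilon_n\to0$ with $J:=n\varepsilon_n^2\to\infty$. We assume that for some $A,c>0$ and all large $n$,
$$
\Pi\Big(W:\int\frac{(\lambda_W-\lambda_0)^2}{\lambda_W}\le A\varepsilon_n^2\Big)\ge e^{-AJ}, \tag{5}
$$
$$
\int e^{cJ\|W\|^2}d\Pi(W)\le2. \tag{6}
$$

**Lemma 2.1.** *Under (5), $\mathbb E_0Z^{-1}\le e^{2AJ}$.*

*Proof.* Let $\mathcal A$ be the set in (5). For $W\in\mathcal A$, the Poisson generating function and the Cauchy–Schwarz inequality on each bin give
$$
\mathbb E_0\frac{p_0}{p_W}=\exp\Big(n\sum_i\frac{(\Lambda_{W,i}-\Lambda_{0,i})^2}{\Lambda_{W,i}}\Big)\le e^{AJ}.
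$$
By Jensen's inequality, $Z^{-1}\le\Pi(\mathcal A)^{-2}\int_{\mathcal A}(p_0/p_W)\,d\Pi$. Take expectations. ∎

Fix $s>d/2$ and $\kappa$ such that $\|f\|_\infty\le\kappa\|f\|_{H^s}$. Write $f_i$ for the average of $f$ over $B_i$. Then $f_i=\langle f,k_i\rangle_{H^s}$ for some $k_i$ with $\|k_i\|_{H^s}\le\kappa$. For $x\in\mathbb R^K$, put
$$
|x|_*=\max_{\|f\|_{H^s}\le1}\sum_ix_if_i=\Big\|\sum_ix_ik_i\Big\|_{H^s}.
$$

**Lemma 2.2.** *Let $\kappa\varepsilon_n\le1$ and $\mathcal E=\{|Y/n-\Lambda_0|_*\le\varepsilon_n\}$. Then $P_0(\mathcal E^c)\le\kappa^2/J$. If $|\Lambda_W-\Lambda_0|_*\ge R\varepsilon_n$, then $P_W(\mathcal E)\le e^{-(R-1-\kappa^2)J}$.*

*Proof.* By independence,
$$
\mathbb E_0|Y/n-\Lambda_0|_*^2=\frac1n\sum_i\Lambda_{0,i}\|k_i\|_{H^s}^2\le\frac{\kappa^2}n,
$$
and Chebyshev's inequality gives the first claim.

For the second, let $f$ attain the maximum defining $|\Lambda_W-\Lambda_0|_*$. On $\mathcal E$, the variable $\Gamma=\varepsilon_n\sum_if_i(n\Lambda_{W,i}-Y_i)$ is at least $(R-1)J$. Since $e^{-t}-1+t\le t^2$ for $|t|\le1$,
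$$
\mathbb E_We^\Gamma=\exp\Big(n\sum_i\Lambda_{W,i}\big(e^{-\varepsilon_nf_i}-1+\varepsilon_nf_i\big)\Big)\le e^{\kappa^2J}.
$$
Apply Markov's inequality. ∎

### 2.2. The contraction theorem

**Theorem 2.3.** *Assume (5) and (6). For every $k>0$ there is $R$ such that the sets*
$$
G_n=\{W:\|W\|\le R,\ |\Lambda_W-\Lambda_0|_*\le R\varepsilon_n\}
$$
*satisfy*
$$
\int_{G_n^c}(1+\|W\|)\,d\Pi(W\mid Y)=O_{P_0}(e^{-kJ}).
$$

*Proof.* The integral equals $T/Z$, where $T=\int_{G_n^c}(1+\|W\|)(p_W/p_0)\,d\Pi$. If $\|W\|>R\ge1$ and $n$ is large, then $1+\|W\|\le e^{cJ\|W\|^2/2}$. Hence Fubini's theorem, Lemma 2.2 and (6) give
$$
\mathbb E_0[1_{\mathcal E}T]=\int_{G_n^c}(1+\|W\|)P_W(\mathcal E)\,d\Pi\le(1+R)e^{-(R-1-\kappa^2)J}+2e^{-cR^2J/2}.
$$
For large $R$ this is $O(e^{-(2A+k)J})$. Since $P_0(\mathcal E)\to1$, Markov's inequality gives $T=O_{P_0}(e^{-(2A+k)J})$. Lemma 2.1 gives $Z^{-1}=O_{P_0}(e^{2AJ})$. ∎

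### 2.3. Approximation by bin averages

**Lemma 2.4.** *If all bins have diameter at most $r$, then $Pv=\sum_iv_i1_{B_i}$ satisfies $\|v-Pv\|_{L^2(\mathcal O)}\lesssim r\|v\|_{H^1}$.*

*Proof.* Extend $v$ to $H^1(\mathbb R^d)$ by a bounded extension operator. Let $B_i'$ be a ball of radius $r$ centred in $B_i$. The average $v_i$ is the best constant approximation to $v$ in $L^2(B_i)$, so
$$
\int_{B_i}|v-v_i|^2\le\frac1{|B_i'|}\int_{B_i'}\int_{B_i}|v(x)-v(y)|^2dx\,dy\lesssim r^{-d}\int_{|z|\le2r}\int_{B_i}|v(x+z)-v(x)|^2dx\,dz .
$$
Sum over $i$ and use $\|v(\cdot+z)-v\|_{L^2(\mathbb R^d)}\le|z|\,\|\nabla v\|_{L^2(\mathbb R^d)}$. ∎

## 3. The observation model: proof of Theorem 1.1

Given the path $X$, the time $S$ has survival function $e^{-Q_t}$. For Hölder continuous $F$, let $\psi\in C^2(\overline\Omega)$ solve $-\mathcal L_D\psi=F$. Apply Itô's formula to $e^{-Q_t}\psi(X_t)$. The boundary term vanishes because $\partial_\nu\psi=0$, and we obtain
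$$
\mathbb E\int_0^te^{-Q_s}F(X_s)\,ds=\int\phi\psi-\mathbb E\big[e^{-Q_t}\psi(X_t)\big]. \tag{7}
$$
Taking $F=1$ shows that $\mathbb ES\le2\|\psi\|_\infty<\infty$. Thus $\mathbb Ee^{-Q_t}=P(S>t)\to0$.

Next take $F=qf$ with $f$ smooth, and let $t\to\infty$ in (7). Since $\mathcal L_D$ is symmetric,
$$
\mathbb Ef(X_S)=\mathbb E\int_0^\infty f(X_s)q(X_s)e^{-Q_s}ds=\int\phi\psi=\int u_D\,qf .
$$
So $X_S$ has density $\lambda_D$. A $\mathrm{Poisson}(n)$ number of independent points with this density is a Poisson process with intensity $n\lambda_D$ [10, Proposition 3.5]. ∎

## 4. Inference on the diffusivity

As in [13], we normalise $|\Omega|=1$. Write $q_{\min}$ and $q_{\max}$ for the extreme values of $q$.

**Condition 4.1.** The potential $q$ lies in $H^\eta$ for some $\eta>1+d/2$, and $q_{\min}>0$. The probability density $\phi$ is continuous and strictly positive on $\overline\Omega$. One of the following holds:

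- (a) $\phi-1$ is a Neumann eigenfunction of $\nabla\cdot(D_0\nabla)$, and $|\phi-1|+|\nabla\phi|>0$ on $\overline{\mathcal O}$;
- (b) $\phi>1$ on $\overline{\mathcal O}$.

The smallness hypothesis is
$$
q_{\max}+\Big(\frac{q_{\max}}{q_{\min}}-1\Big)\le\delta . \tag{8}
$$
Here $\delta>0$ is the constant from Lemma 5.2. It depends only on $\Omega$, $\mathcal O$, $\phi$ and bounds for $\|D_0\|_{C^1}$ and $\|1/D_0\|_\infty$.

### 4.1. The prior

Fix $\alpha>2+d$ and set
$$
\varepsilon_n=n^{-\alpha/(2\alpha+d)},\qquad J=n\varepsilon_n^2=n^{d/(2\alpha+d)},
$$
so that $\varepsilon_n=J^{-\alpha/d}$. Let $\mathbb H$ be a Hilbert space continuously embedded in $H^\alpha$. Let $w=\sum_j\xi_je_j$, where $(e_j)$ is an orthonormal basis of $\mathbb H$ and the $\xi_j$ are independent standard normal variables. The law of $w$ does not depend on the basis. By (3), the series converges in $H^a$ for every $a<\alpha-d/2$.

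Following [11, 13], the prior $\Pi$ is the law of $W=w/\sqrt J$. The diffusivity is $D_W=\Phi(W)$, where $\Phi:\mathbb R\to(0,\infty)$ is smooth with $\Phi'>0$. We write $\lambda_W=\lambda_{D_W}$.

### 4.2. Posterior consistency

**Theorem 4.2.** *Suppose that the elements of $\mathbb H$ vanish outside $\mathcal O$, and that $D_0=\Phi(W_0)$ with $W_0\in\mathbb H$. Assume Condition 4.1 and (8), and let the bins have diameter $O(n^{-1/(2+d)})$. Then for all $\beta<\beta_*$ and $k>0$,*
$$
\Pi\big(\|D_W-D_0\|_{L^2}>n^{-\beta}\,\big|\,Y\big)=O_{P_0}(e^{-kJ}).
$$
*Moreover, the posterior mean $\bar W$ satisfies $\|\Phi(\bar W)-D_0\|_{L^2}=O_{P_0}(n^{-\beta})$.*

Theorem 1.2 is a special case. Take $\mathbb H=\{f\in H^\alpha:f=0\text{ outside }\mathcal O\}$ and $\Phi(t)=\bar De^t$, where $\bar D$ is the known constant.

We first check the hypotheses of Section 2. The coordinatewise small ball bound used here is classical; see [8].

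**Lemma 4.3.** *Let $W_0\in\mathbb H$ and $2+d/2<a<\alpha-d/2$, and let $q,\phi$ be as in Condition 4.1. Then (5) and (6) hold with $\Theta=H^a$. The constants depend on $\mathbb H$ only through upper bounds for $\|W_0\|_{\mathbb H}$ and for the norm of the embedding $\mathbb H\hookrightarrow H^\alpha$.*

*Proof.* Choose $(e_j)$ orthogonal in $H^a$ as well. By (3), $\sigma^2=\sum_j\|e_j\|_{H^a}^2$ is finite. The variable $\|w\|^2_{H^a}/\sigma^2$ is a convex combination of the $\xi_j^2$. Jensen's inequality therefore gives
$$
\mathbb E\exp\big(\|w\|_{H^a}^2/4\sigma^2\big)\le\mathbb Ee^{\xi_1^2/4}=\sqrt2,
$$
which proves (6).

Now choose $(e_j)$ orthogonal in $L^2$ instead, with $\|e_j\|_{L^2}\lesssim j^{-\alpha/d}$ by (3). Let $m=\lceil J\rceil$. The event that $|\xi_j|\le(j/m)^{\alpha/d}$ for all $j\le m$ has probability at least
$$
\prod_{j\le m}\tfrac13(j/m)^{\alpha/d}\ge(3e^{\alpha/d})^{-m}.
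$$
On this event, $\sum_{j\le m}\xi_j^2\|e_j\|_{L^2}^2\lesssim m^{1-2\alpha/d}\le J\varepsilon_n^2$. The independent sum over $j>m$ has mean $O(J\varepsilon_n^2)$, so it is $O(J\varepsilon_n^2)$ with probability at least $1/2$. Hence $\Pi(\|W\|_{L^2}\le C\varepsilon_n)\ge e^{-CJ}$ for some $C$.

For $v\in\mathbb H$ and symmetric Borel sets $F$, the Cameron–Martin inequality [5, Corollary 2.6.18] states that $P(w-v\in F)\ge e^{-\|v\|_{\mathbb H}^2/2}P(w\in F)$. With $v=\sqrt JW_0$ it gives
$$
\Pi(\|W-W_0\|_{L^2}\le C\varepsilon_n)\ge e^{-C'J}.
$$
By (6), we can fix $R_1$ such that $\Pi(\|W\|_{H^a}>R_1)\le\frac12e^{-C'J}$, and remove this event. On what remains, $\|W\|_\infty$ is bounded, and Lemma 5.1 gives
$$
\int\frac{(\lambda_W-\lambda_0)^2}{\lambda_W}\lesssim\|D_W-D_0\|_{L^2}^2\lesssim\|W-W_0\|_{L^2}^2\lesssim\varepsilon_n^2 .
$$
This proves (5). ∎

*Proof of Theorem 4.2.* As $a\uparrow\alpha-d/2$ and $s\downarrow d/2$, the ratio $\theta=a/(a+s+2)$ tends to $(2\alpha-d)/(2\alpha+4)$. We can therefore fix $a$ and $s$ with
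$$
d/2<s\le\eta,\qquad s+2\le a<\alpha-d/2,\qquad \varepsilon_n^\theta=o(n^{-\beta}).
$$
By Lemma 4.3, Theorem 2.3 applies with $\Theta=H^a$.

Almost every $W$ vanishes outside $\mathcal O$. For such $W\in G_n$, the norms $\|D_W\|_{H^a}$ and $\|1/D_W\|_\infty$ are uniformly bounded. The stability estimate, Theorem 5.3, then gives
$$
\|W-W_0\|_{L^2}\lesssim\|D_W-D_0\|_{L^2}\lesssim\varepsilon_n^\theta+n^{-a/(2(2+d))}\lesssim\varepsilon_n^\theta .
$$
The last step uses $\varepsilon_n\ge n^{-1/2}$ and $\theta\le a/(2+d)$. This proves the first claim.

For the second, split the integral defining $\bar W$ over $G_n$ and $G_n^c$. Theorem 2.3 yields
$$
\|\bar W-W_0\|_{L^2}\lesssim\varepsilon_n^\theta+O_{P_0}(e^{-kJ}),\qquad\|\bar W\|_{H^a}\le R+o_{P_0}(1).
$$
The claim follows because $H^a\subset L^\infty$ and $\Phi$ is locally Lipschitz. ∎

### 4.3. Relation to the original statement

The two remarks below are not used in the proofs.

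**Remark 4.4 (hypotheses and rate).** In [13], $d\le3$, $\Phi(t)=(1+e^t)/4$, and $D_0=1/2$ outside a subdomain $\Omega_{00}$. Conditions 4.1, 4.2 and 5.5 there, with $q_{\min}>0$, imply our Condition 4.1 for $\mathcal O=\Omega_{00}$. By continuity they also imply it for small neighbourhoods of $\overline{\Omega_{00}}$. Smallness of $q_{\min}+\|q/q_{\min}-1\|_{H^2}$, which is assumed there, implies (8) because $H^2\subset L^\infty$.

The exponent in [13, Theorem 4.6] is
$$
\beta_1=\frac1{2+d}\cdot\frac{b+2-d/2}{b+2}\cdot\frac b{b+2},\qquad b\le\alpha+1 .
$$
It increases with $b$. Taking $b=\alpha+1$ and using $(\alpha+3)^2\ge(\alpha+2)(\alpha+4)$, we get
$$
\frac{\beta_*}{\beta_1}\ge\frac{(2+d)\alpha}{2\alpha+d}\Big(1-\frac{3(1+d/2)}{(\alpha+3-d/2)(\alpha+1)}\Big).
$$
The right side increases with $\alpha$. At $\alpha=2+d$ it equals $45/44$, $32/25$ and $525/338$ for $d=1,2,3$. Hence $\beta_*>\beta_1$ in all cases.

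**Remark 4.5 (support of the prior).** The prior in [13] is built from $\zeta w$, where $w$ has reproducing kernel Hilbert space $H^\alpha$ and $\zeta$ is a cutoff equal to one on $\Omega_{00}$. The bins there cover only $\Omega_{00}$. However, the stability estimate [13, Theorem 5.6] requires both diffusivities to equal $1/2$ outside $\Omega_{00}$.

Theorem 4.2 covers both ways of meeting this requirement. One can keep the bins and use the space $\mathbb H$ chosen for Theorem 1.2. Or one can keep the prior, with $\mathbb H=\zeta H^\alpha$ and a narrow cutoff, and let $\mathcal O$ contain the support of $\zeta$.

Without such an adjustment, consistency can fail. Let $d=1$, let $\mathcal O=\Omega_{00}$ be an interval, and let $q$ be a small constant. Take $\phi$ smooth and satisfying (b), and $0\ne W_0\in C_c^\infty(\mathcal O)$. Write $u_0=u_{D_0}$. The proof of Lemma 5.2 shows that $(D_0u_0')'=qu_0-\phi<0$ near $\overline{\mathcal O}$. So there is a closed interval $I$, disjoint from $\overline{\mathcal O}$, on which $\zeta>0$ and $u_0'\ne0$. For a small nonzero $\chi\in C_c^\infty(I)$ with $\int\chi=0$, set
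$$
D_1(x)=\frac{D_0(x)u_0'(x)+q\int_{-\infty}^x\chi}{u_0'(x)+\chi'(x)}\ \text{ on }I,\qquad D_1=D_0\ \text{ elsewhere}.
$$
Then $u_{D_1}=u_0+\chi$. Thus $W_1=\Phi^{-1}(D_1)$ gives the same law of the counts as $W_0$, while $\ell=\operatorname{dist}_{L^2}(W_0,\mathbb RW_1)>0$.

Replace $w$ by $\tau w+\xi W_1/\zeta$, where $0<\tau\le1$ and $\xi$ is an independent standard normal variable. This changes the norm of $H^\alpha$ only to an equivalent one. Lemmas 4.3 and 2.1 do not use the support condition. Applied at $W_1$, they give $\mathbb E_0Z^{-1}\le e^{2AJ}$ with $A$ independent of $\tau$. On the other hand, the ball $F=\{\|W-W_0\|_{L^2}\le\ell/2\}$ satisfies
$$
\mathbb E_0\int_F\frac{p_W}{p_0}\,d\Pi=\Pi(F)\le P\big(\tau\|\zeta w\|_{L^2}\ge\ell\sqrt J/2\big)\le2e^{-c'J/\tau^2}.
$$
For small $\tau$, the posterior mass of $F$ therefore tends to zero. By Theorem 2.3 the posterior stays in a bounded set of $H^a$, so it is inconsistent for $D_0$ as well.

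## 5. Analytical results

Throughout this section Condition 4.1 holds. We write $u_0=u_{D_0}$ and $\lambda_0=qu_0$.

### 5.1. Forward estimates

**Lemma 5.1.** *Let $D\in C^1(\overline\Omega)$ be positive.*

*(a) If $-\mathcal L_Dy=qF$ with $F$ bounded, then $\inf F\le y\le\sup F$. In particular, $u_D$ is bounded and $\lambda_D\ge q_{\min}\inf\phi/q_{\max}$.*

*(b) We have $\|\lambda_D-\lambda_0\|_{H^1}\le C\|D-D_0\|_{L^2}$, where $C$ depends on $D$ only through a lower bound for $\min D$.*

*Proof.* (a) With $M=\sup F$ we have $-\mathcal L_D(y-M)=q(F-M)\le0$. Testing with $(y-M)_+$ gives $\int q(y-M)_+^2\le0$. The lower bound is symmetric. For the last assertion, take $F=\phi/q$.

(b) By (a) and (4), $\nabla u_0$ is bounded. Subtract the equations for $u_D$ and $u_0$, and test with $y=u_D-u_0$:
$$
\int\big(D|\nabla y|^2+qy^2\big)=-\int(D-D_0)\nabla u_0\cdot\nabla y\le\|\nabla u_0\|_\infty\|D-D_0\|_{L^2}\|y\|_{H^1}.
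$$
The claim follows since $q_{\min}>0$ and $q\in C^1(\overline\Omega)$. ∎

### 5.2. Identifiability and stability

Alternatives (a) and (b) of Condition 4.1, and the smallness of $q$, enter only through the next lemma. As in [13], we compare $u_0$ with the solution of the equation without killing.

**Lemma 5.2.** *There is $\delta>0$, with the dependence stated after (8), such that (8) implies the following. For some $g\in C^\infty(\overline\Omega)$,*
$$
m_g:=D_0\nabla u_0\cdot\nabla g+(\phi-qu_0)\,g>0\quad\text{on }\overline{\mathcal O}. \tag{9}
$$

*Proof.* Let $z$ solve $-\nabla\cdot(D_0\nabla z)=\phi-1$ with $\int z=0$. It does not depend on $q$, and (4) bounds $\|z\|_{C^1}$. The difference $y=u_0-z$ satisfies
$$
-\nabla\cdot(D_0\nabla y)=1-qu_0,\qquad\text{equivalently}\qquad-\mathcal L_{D_0}y=q\,(1/q-z).
$$
By Lemma 5.1(a), $u_0=y+z$ lies between $1/q_{\max}-2\|z\|_\infty$ and $1/q_{\min}+2\|z\|_\infty$. Hence $\|1-qu_0\|_\infty\lesssim\delta$, and then $\|\nabla y\|_\infty\lesssim\delta$ by (4). For every $g\in C^1(\overline\Omega)$ it follows that, uniformly on $\overline\Omega$,
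$$
m_g=D_0\nabla z\cdot\nabla g+(\phi-1)g+O(\delta\|g\|_{C^1}).
$$

In case (b), take $g=1$. The main term is then $\phi-1$.

In case (a), $z=(\phi-1)/\mu$, where $\mu=\int D_0|\nabla\phi|^2/\int(\phi-1)^2$. Take $g=\phi-1$. The main term is then $D_0|\nabla\phi|^2/\mu+(\phi-1)^2$.

In both cases the main term has a positive minimum on $\overline{\mathcal O}$, so (9) holds for small $\delta$. It persists when $g$ is replaced by a smooth function close to it in $C^1$. ∎

**Theorem 5.3.** *Assume (8). Let $d/2<s\le\eta$ and $s+2\le a\le\alpha$, and let the bins have diameter at most $r$. Suppose that $D>0$ equals $D_0$ outside $\mathcal O$, and that $\|D\|_{H^a}+\|1/D\|_\infty\le R$. Write $\Lambda_D$ for the vector of bin integrals of $\lambda_D$. Then*
$$
\|D-D_0\|_{L^2}\lesssim|\Lambda_D-\Lambda_0|_*^{\,a/(a+s+2)}+r^{a/2},
$$
*with a constant depending on $D$ only through $R$.*

*Proof.* With $g$ from Lemma 5.2, put
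$$
h=D-D_0,\qquad\rho=h/D_0,\qquad\psi=g\rho,\qquad f=q^{-1}\mathcal L_D\psi .
$$
The function $\psi\in C^2$ vanishes outside $\mathcal O$, so $f=0$ almost everywhere outside $\mathcal O$. By (1),
$$
\int u_D\mathcal L_D\psi=-\int\phi\psi=\int u_0\mathcal L_{D_0}\psi .
$$
For $v=\lambda_D-\lambda_0$ we therefore have
$$
\int fv=\int(u_D-u_0)\mathcal L_D\psi=\int u_0(\mathcal L_{D_0}-\mathcal L_D)\psi=\int h\nabla u_0\cdot\nabla\psi .
$$
Now $h\nabla\psi=\frac12D_0\big(\nabla(g\rho^2)+\rho^2\nabla g\big)$. Testing the equation for $u_0$ with $g\rho^2$ gives the identity
$$
\int_{\mathcal O}f\,(\lambda_D-\lambda_0)=\frac12\int_{\mathcal O}m_g\,\rho^2 . \tag{10}
$$

Let $t=\|h\|_{L^2}$. By (9), the right side of (10) is at least a constant multiple of $t^2$. The functions $D$, $\nabla D$ and $1/q$ are bounded in the algebra $H^s$, and $g/D_0\in H^a\subset C^2$. Together with (2), this gives
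$$
\|f\|_{H^s}\lesssim\|h\|_{H^{s+2}}\lesssim t^{1-(s+2)/a},\qquad\|f\|_{L^2}\lesssim\|h\|_{H^2}\lesssim t^{1-2/a}.
$$

Split $v=Pv+(v-Pv)$ on $\mathcal O$. We have $\int_{\mathcal O}fPv=\sum_if_i(\Lambda_{D,i}-\Lambda_{0,i})$. Lemmas 2.4 and 5.1(b) give $\|v-Pv\|_{L^2(\mathcal O)}\lesssim rt$. Hence
$$
t^2\lesssim\|f\|_{H^s}|\Lambda_D-\Lambda_0|_*+rt\|f\|_{L^2}\lesssim t^{1-(s+2)/a}|\Lambda_D-\Lambda_0|_*+r\,t^{2-2/a}.
$$
One of the last two terms is at least a constant multiple of $t^2$. Thus $t^{1+(s+2)/a}\lesssim|\Lambda_D-\Lambda_0|_*$ or $t^{2/a}\lesssim r$, as required. ∎

## References

[1] Bonito, A., Cohen, A., DeVore, R., Petrova, G. and Welper, G. (2017). Diffusion coefficients estimation for elliptic partial differential equations. *SIAM J. Math. Anal.* **49**, 1570–1592.

[2] Ghosal, S. and van der Vaart, A. (2017). *Fundamentals of Nonparametric Bayesian Inference.* Cambridge Univ. Press.

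[3] Gilbarg, D. and Trudinger, N. S. (2001). *Elliptic Partial Differential Equations of Second Order.* Springer.

[4] Giné, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. *Ann. Statist.* **39**, 2883–2911.

[5] Giné, E. and Nickl, R. (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models.* Cambridge Univ. Press.

[6] Gretton, A., Borgwardt, K. M., Rasch, M. J., Schölkopf, B. and Smola, A. (2012). A kernel two-sample test. *J. Mach. Learn. Res.* **13**, 723–773.

[7] Grisvard, P. (1985). *Elliptic Problems in Nonsmooth Domains.* Pitman.

[8] Hoffmann-Jørgensen, J., Shepp, L. A. and Dudley, R. M. (1979). On the lower tail of Gaussian seminorms. *Ann. Probab.* **7**, 319–342.

[9] Huo, F., Jin, B. and Zhou, Z. (2026). Diffusion coefficient identification in source-free subdiffusion from a single terminal observation. arXiv:2611.40709.

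[10] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[11] Monard, F., Nickl, R. and Paternain, G. P. (2021). Consistent inversion of noisy non-Abelian X-ray transforms. *Comm. Pure Appl. Math.* **74**, 1045–1099.

[12] Nickl, R. (2024). Consistent inference for diffusions from low frequency measurements. *Ann. Statist.* **52**, 519–549.

[13] Nickl, R. and Seizilles, F. (2025). Inferring diffusivity from killed diffusion. arXiv:2503.14978. Numbering follows the revised version.

[14] Runst, T. and Sickel, W. (1996). *Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations.* De Gruyter.

[15] Shen, X. and Wasserman, L. (2001). Rates of convergence of posterior distributions. *Ann. Statist.* **29**, 687–714.

[16] Tanaka, H. (1979). Stochastic differential equations with reflecting boundary condition in convex regions. *Hiroshima Math. J.* **9**, 163–177.
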